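\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\np}{\nabla^\perp}
\newcommand{\tr}{\operatorname{tr}}

\title{Curvature homogeneous submanifolds with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the submanifolds with flat normal bundle of a space form whose
induced metric is curvature homogeneous. Nothing is assumed about the
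codimension or about the lengths of the curvature normals. Such a submanifold
is locally a product. Near a generic point, each factor has constant sectional
curvature, or is isoparametric, or is isometric to a member of an explicit
family of solvable Lie groups, or is isometric to one of the exceptional
hypersurfaces of Tsukada and of Bryant, Florit and Ziller. This gives an
intrinsic characterization of isoparametric submanifolds: a complete, locally
irreducible Euclidean submanifold with flat normal bundle and non-constant
sectional curvature is isoparametric if and only if it is curvature
homogeneous. We also show that every compact curvature homogeneous Euclidean
submanifold with flat normal bundle is locally isometric to an isoparametric
one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we determine the curvature homogeneous submanifolds with flat
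normal bundle of the space form $\Q^N_c$ of curvature $c$. Following Singer
\cite{Si}, a Riemannian manifold is \emph{curvature homogeneous} if any two of
its tangent spaces are related by a linear isometry that preserves the
curvature tensor. Locally homogeneous manifolds have this property. By the
Gauss equation, so do the \emph{isoparametric} submanifolds, that is, those
with flat normal bundle and parallel curvature normals. These include the
inhomogeneous hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM}.

In codimension one the problem goes back to Kobayashi \cite{Ko}, who showed
that a compact Euclidean hypersurface with a homogeneous metric is a sphere.
Tsukada \cite{Ts} proved that a curvature homogeneous hypersurface of
$\Q^{n+1}_c$ is isoparametric, or has constant curvature $c$, or has
\emph{type number two}, meaning that its shape operator has rank two. He
classified the last class except when $n=3$ and $c\neq0$, and found only
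Euclidean cylinders over surfaces of constant curvature and one hypersurface of
the hyperbolic $5$-space. Bryant, Florit and Ziller \cite{BFZ} solved the
remaining case, in which further examples appear.

In arbitrary codimension, the closest results make extrinsic assumptions. The
rank theorem of Olmos \cite{O} concerns orbits, and that of Di Scala and Olmos
\cite{DO} concerns complete submanifolds with curvature normals of constant
length. Our starting point is the local study of the latter condition by
Casta\~neda-Montoya, Lobos and Olmos \cite{CLO}. They show that an irreducible
Euclidean submanifold with flat normal bundle and algebraically constant second
fundamental form is isoparametric or has constant positive curvature. As they
point out, this result and those of \cite{Ts,BFZ} do not contain each other:
one has no restriction on the codimension, while the others have an intrinsic
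hypothesis.

We treat the intrinsic hypothesis in arbitrary codimension. The difference can
be read off from the Gram matrix $(\la\eta_i,\eta_j\ra)$ of the curvature
normals, listed with multiplicity. The arguments of \cite{DO,CLO} start from
the constancy of its diagonal entries. Curvature homogeneity says precisely
that the off-diagonal entries are constant, and the diagonal ones can indeed
vary.

\medskip

To state the results we need one family of model spaces. Let
$\rho=(\rho_1,\dots,\rho_m)$, $m\geq2$, be non-zero real numbers that are not
all equal. We denote by $S(\rho)$ the space $\R^{m+1}$ with the metric
\begin{equation}\label{eq:solv}
dt^2+\sum_{i=1}^m e^{-2\rho_it}\,dx_i^2 .
\end{equation}
This is a left-invariant metric on a solvable Lie group $\R\ltimes\R^m$.

\begin{theorem}\label{thm:main1}
Let $M^n$ be a curvature homogeneous submanifold of $\Q^N_c$ with flat normal
bundle. Then $M$ is locally a Riemannian product
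$M_0\times M_1\times\dots\times M_r$, where $M_0$ is flat and the tangent
distribution of each factor is invariant under all shape operators. Around each
point of an open dense subset, every factor $M_s$ with $s\geq1$ is of one of
the following types:
\begin{enumerate}[(A)]
\item $M_s$ has constant non-zero sectional curvature.
\item $M_s$ is an isoparametric submanifold of $\Q^N_c$.
\item $M_s$ is isometric to an open subset of some $S(\rho)$.
\item $M_s$ has dimension $3$ or $4$ and is isometric to a hypersurface with
type number two and constant scalar curvature of a space form of curvature
$\kappa$, where $\kappa\neq0$ and $\kappa\geq c$. If $\dim M_s=3$, then $M_s$
is itself such a hypersurface of a totally umbilical
$\Q^4_\kappa\subset\Q^N_c$. If $\dim M_s=4$, then $\kappa<0$.
\end{enumerate}
\end{theorem}

The hypersurfaces in (D) are those studied in \cite{Ts,BFZ}. Conversely, every
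manifold of the types (A)--(D) is curvature homogeneous. All four types occur,
and every $S(\rho)$ occurs (see Section~\ref{sec:examples}).

In Euclidean space, and hence in the sphere, the classification holds globally.

\begin{theorem}\label{thm:main2}
Let $M^n$ be a connected, locally irreducible and curvature homogeneous
submanifold of $\R^N$ with flat normal bundle. Assume that its sectional
curvature is not constant. Then one of the following holds:
\begin{enumerate}
\item $M$ is isoparametric.
\item $M$ is locally isometric to some $S(\rho)$.
\item $n=3$, and $M$ is a hypersurface with type number two and constant scalar
curvature of a round $4$-sphere.
\end{enumerate}
If $M$ is complete, then it is isoparametric. If, in addition, it is full and
of codimension at least $3$, then its image is a principal orbit of an
$s$-representation.
\end{theorem}

The last assertion is Thorbergsson's theorem \cite{Th}, with the constancy of
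the principal curvatures replaced by a condition on the curvature tensor alone.
Without irreducibility we obtain the following.

\begin{theorem}\label{thm:main3}
Let $M$ be a complete, simply connected and curvature homogeneous Riemannian
manifold, and let $f\colon M\to\R^N$ be an isometric immersion with flat normal
bundle. Then $f$ is an extrinsic product of isoparametric immersions and of
isometric immersions of space forms with flat normal bundle. If the mean
curvature of $f$ is bounded, then none of these space forms is hyperbolic.
\end{theorem}

\begin{corollary}\label{cor:main4}
Let $M$ be a connected curvature homogeneous Euclidean submanifold with flat
normal bundle.
\begin{enumerate}
\item If $M$ is compact, then it is locally isometric to an isoparametric
submanifold.
\item If $M$ is complete, then it is locally homogeneous, unless one of its
local extrinsic factors is part of an inhomogeneous isoparametric hypersurface
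of a sphere.
\end{enumerate}
\end{corollary}

We do not decide whether a hyperbolic factor can occur in
Theorem~\ref{thm:main3} when the mean curvature is unbounded. By \cite{Mo2},
this question contains the classical problem of whether the hyperbolic
$n$-space can be isometrically immersed in $\R^{2n-1}$.

\medskip

Let us outline the proof of Theorem~\ref{thm:main1}. The obstruction to the
existence of principal coordinates is carried by triples of collinear curvature
normals, which we call \emph{twisted}. If another curvature normal has a
component along the line of such a triple, then the off-diagonal entries of the
Gram matrix force the three normals to be parallel. This leads to type (B). A
twisted triple whose normals are not parallel leads, through a Riccati
equation, to type (D). If there are no twisted triples, the problem becomes
intrinsic: we must find the orthogonal metrics whose curvature operator is
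diagonal with constant entries. We show that they are products of factors of
types (A) and (C) and a flat factor.

Section~\ref{sec:prel} fixes the notation and the basic identities. Twisted
triples are studied in Section~\ref{sec:twisted}, and their absence in
Section~\ref{sec:hol}. The main theorems are proved in
Section~\ref{sec:proof}, and examples are given in
Section~\ref{sec:examples}. Appendix~\ref{app} recalls Cartan's formula in the
form that we use.

\section{Preliminaries and basic identities}\label{sec:prel}

Throughout, $M^n$ is a connected, smooth, immersed submanifold of $\Q^N_c$ that
is curvature homogeneous and has flat normal bundle. Its second fundamental
form, shape operator and curvature tensor are $\alpha$, $A$ and $R$. We put
$I=\{1,\dots,n\}$.

By the Ricci equation, each tangent space has an orthonormal basis
$e_1,\dots,e_n$ with
\[
\alpha(e_i,e_j)=\delta_{ij}\eta_i .
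\]
We call such a basis \emph{principal}. The vectors $\eta_i$ are the
\emph{curvature normals}, listed with multiplicity. For $J\subset I$, let $E_J$
be the span of $\{e_i:i\in J\}$. By the Gauss equation, the $e_i\wedge e_j$ are
eigenvectors of the curvature operator, with eigenvalues
\begin{equation}\label{eq:gauss}
K_{ij}=c+\la\eta_i,\eta_j\ra\qquad(i\neq j).
\end{equation}

\subsection{The candidates for the factors}

Join $i,j\in I$ by an edge if $K_{ij}\neq0$. By a \emph{component} we mean a
connected component of this graph with at least two vertices. Let
$V_1,\dots,V_r$ be the subspaces $E_J$, where $J$ is a component, and let $V_0$
be the orthogonal complement of their sum. The curvature endomorphisms at a
point generate the Lie algebra
$\mathfrak{so}(V_1)\oplus\dots\oplus\mathfrak{so}(V_r)$. Hence the $V_s$ depend
only on $R$, up to order. Since $R$ has constant components in suitable smooth
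local frames, the $V_s$ are smooth distributions near every point of $M$. By
construction,
\begin{equation}\label{eq:adapted}
\alpha(V_s,V_{s'})=0\qquad(s\neq s').
\end{equation}

\begin{remark}\label{rem:leaves}
If a parallel distribution is invariant under all shape operators, then its
leaves are again curvature homogeneous submanifolds of $\Q^N_c$ with flat
normal bundle. If $E_J$ is parallel, then $K_{il}=0$ for $i\in J$ and
$l\notin J$. Recall also that $E_J$ is parallel whenever $E_J$ and $E_J^\perp$
are both autoparallel.
\end{remark}

\subsection{The Codazzi equations}

On an open dense subset of $M$, the multiplicities of the curvature normals are
locally constant and there are smooth principal frames.

\medskip

\textbf{Convention.} Until the end of Section~\ref{sec:hol} we work on a
connected open set with constant multiplicities and a smooth principal frame.
We pass freely to smaller non-empty open subsets. In particular, each of the
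finitely many functions that we consider may be assumed to vanish either
identically or nowhere. The $K_{ij}$ are continuous and take finitely many
values, so \emph{they are constant}.

\medskip

Write $\np_k=\np_{e_k}$, $\Gamma_{ij}^k=\la\nabla_{e_i}e_j,e_k\ra$, and
$a_i^k=\Gamma_{ii}^k$ for $i\neq k$. If $j\neq k$, then
\begin{equation}\label{eq:C}
C_{ijk}:=(\nabla_{e_i}\alpha)(e_j,e_k)=\Gamma_{ij}^k(\eta_j-\eta_k).
\end{equation}
The Codazzi equation says that $\nabla\alpha$ is symmetric. In particular,
\begin{equation}\label{eq:cod}
\np_k\eta_i=a_i^k(\eta_i-\eta_k)\qquad(i\neq k).
\end{equation}
Differentiating \eqref{eq:gauss} along $e_k$ gives, for distinct $i,j,k$,
\begin{equation}\label{eq:B}
a_i^k(K_{ij}-K_{jk})+a_j^k(K_{ij}-K_{ik})=0 .
\end{equation}
This is part of the second Bianchi identity. We refer to it as $B(i,j;k)$.

\begin{definition}
A set $\{i,j,k\}$ of three distinct indices is a \emph{twisted triple} if
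$C_{ijk}\neq0$. It is \emph{rigid} if, in addition, $\eta_i,\eta_j,\eta_k$ are
parallel normal fields.
\end{definition}

The next lemma is well known. It follows at once from \eqref{eq:C} and the
symmetry of $C_{ijk}$.

\begin{lemma}\label{lem:twist}
Let $i,j,k$ be distinct. If $\{i,j,k\}$ is twisted, then
$\eta_i,\eta_j,\eta_k$ are three distinct points of an affine line. If it is
not twisted and $\eta_j\neq\eta_k$, then $\Gamma_{ij}^k=0$.
\end{lemma}

We will also use the standard Riccati equation for the splitting tensor. Let
$F$ be a distribution such that $F^\perp$ is autoparallel. For $W\in F^\perp$,
define $S_W\colon F\to F$ by $S_WX=(\nabla_XW)_F$. Expanding $R(X,U)W$ gives
\begin{equation}\label{eq:ric}
(\nabla_US_W)X-S_{\nabla_UW}X+S_WS_UX+(R(X,U)W)_F=0
\end{equation}
for sections $X$ of $F$ and $U,W$ of $F^\perp$.

\section{The structure of submanifolds with a twisted triple}\label{sec:twisted}

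Suppose that $\{1,2,3\}$ is a twisted triple. By Lemma~\ref{lem:twist} we may
write
\[
\eta_m=\nu+t_mw\qquad(m=1,2,3),
\]
where $w$ is a unit normal field, $\nu\perp w$, and $t_1,t_2,t_3$ are pairwise
distinct at every point. Put $\kappa=c+|\nu|^2$. Then
\begin{equation}\label{eq:Kt}
K_{mm'}=\kappa+t_mt_{m'}\qquad(m\neq m'\text{ in }\{1,2,3\}).
\end{equation}

\begin{lemma}\label{lem:line}
With this notation:
\begin{enumerate}
\item $\nu$ and $w$ are parallel in the directions $e_1,e_2,e_3$.
\item If $t_1,t_2,t_3$ are constant, then the triple is rigid.
\item Let $l\geq4$ and assume that $\la w,\eta_l\ra=0$. Then $\np_lw$ is a
multiple of $\nu-\eta_l$. If, moreover, $(a_1^l,a_2^l,a_3^l)$ is a permutation
of $(b,b,-b)$, then $b(\nu-\eta_l)=0$ and $\np_l\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cod}, $\np_1\eta_2$ and $\np_1\eta_3$ are multiples of $w$. Since
$\eta_2-\eta_3=(t_2-t_3)w$, we get $\np_1w=0$. Then $\np_1\nu$ is both a
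multiple of $w$ and perpendicular to $w$, so it vanishes. The same holds for
$e_2$ and $e_3$. This proves (1).

If the $t_m$ are constant, then so are $\kappa$ and the lengths $|\eta_m|$. By
(1), the $\eta_m$ are parallel in the directions $e_1,e_2,e_3$. Let $l\geq4$.
Differentiating $|\eta_m|^2$ gives $a_m^l\la\eta_m-\eta_l,\eta_m\ra=0$. The
quadratic polynomial $t\mapsto\la\nu+tw-\eta_l,\nu+tw\ra$ cannot have three
roots. So at any given point one of the $a_m^l$, say $a_3^l$, vanishes. Then
$\np_l\eta_3=0$ and
\[
a_m^l(\eta_m-\eta_l)=\np_l\eta_m=(t_m-t_3)\np_lw\qquad(m=1,2).
\]
If $\np_lw\neq0$, then $\eta_1-\eta_l$ and $\eta_2-\eta_l$ are both
perpendicular to $w$, which contradicts $t_1\neq t_2$. Hence $\np_l\eta_m=0$.
This proves (2).

For (3), take the component of \eqref{eq:cod} perpendicular to $w$:
\[
\np_l\nu-\la\np_l\nu,w\ra w+t_m\np_lw=a_m^l(\nu-\eta_l)\qquad(m=1,2,3).
\]
Subtracting two of these equations gives the first assertion. If two of the
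$a_m^l$ agree, it gives $\np_lw=0$, and hence $\la\np_l\nu,w\ra=0$. The three
equations then read $\np_l\nu=a_m^l(\nu-\eta_l)$, and the second assertion
follows.
\end{proof}

\begin{lemma}\label{lem:nonrigid}
Assume that the triple $\{1,2,3\}$ is not rigid on any open subset. Then
$\la w,\eta_l\ra=0$ for all $l\geq4$, and $t_1t_2t_3=0$.
\end{lemma}

\begin{proof}
Suppose that $\la w,\eta_l\ra=1/\sigma\neq0$ for some $l\geq4$. Then
$t_m-t_{m'}=\sigma(K_{lm}-K_{lm'})$ is a non-zero constant multiple of $\sigma$
whenever $m\neq m'$. By \eqref{eq:Kt}, $t_1(t_2-t_3)$ and $t_2(t_1-t_3)$ are
constant. Hence $\sigma t_1$ and $\sigma t_2$ are constant. Their difference is
a non-zero constant multiple of $\sigma^2$. So $\sigma$ and all the $t_m$ are
constant, which contradicts Lemma~\ref{lem:line}(2).

Thus, for $l\geq4$, the number $K_l:=K_{lm}$ does not depend on
$m\in\{1,2,3\}$, and $B(m,m';l)$ becomes
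\begin{equation}\label{eq:pm}
(a_m^l+a_{m'}^l)(K_{mm'}-K_l)=0 .
\end{equation}
Suppose that $t_1t_2t_3\neq0$. Then $K_{12},K_{13},K_{23}$ are distinct, so at
least two of them differ from $K_l$. By \eqref{eq:pm} and
Lemma~\ref{lem:line}(3), $\np_l\nu=0$ for every $l\geq4$. Hence $\nu$ is
parallel and $\kappa$ is constant. The three products $t_mt_{m'}$ are then
non-zero constants, so the $t_m$ are constant. This is again a contradiction.
\end{proof}

The last step of the next proof is the counterpart of the fact that a Euclidean
hypersurface with type number two and constant scalar curvature is a cylinder
\cite{DG,Ts}.

\begin{proposition}\label{prop:D}
If some twisted triple is not rigid on any open subset, then there is a
component $J$ such that $E_J$ is parallel and its leaves are of type {\rm(D)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonrigid} we may assume that the triple is $\{1,2,3\}$ and
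that $t_3=0$. Then $\eta_3=\nu$, the function $\kappa=K_{13}=K_{23}$ is
constant, and $t_1t_2=K_{12}-\kappa$ is a non-zero constant. For every $l\geq3$
we have $\eta_l\perp w$, and we put $K_l=K_{l1}=K_{l2}$. Thus $K_3=\kappa$, and
$K_{l3}=K_l$ for $l\geq4$. Let $F=E_{\{1,2\}}$.

\smallskip
\emph{Step 1: $F^\perp$ is autoparallel.} Let $m\in\{1,2\}$ and let $l,l'\geq3$
be distinct. Since $\eta_l,\eta_{l'}$ are perpendicular to $w$ and $\eta_m$ is
not,
\begin{equation}\label{eq:nottw}
\{m,l,l'\}\text{ is not twisted.}
\end{equation}
Hence $\Gamma_{ll'}^m=0$. Next, $B(l,2;1)$ gives $a_l^1(K_l-K_{12})=0$ for
$l\geq3$. In particular $a_3^1=0$. For $l\geq4$, $B(l,3;1)$ then gives
$a_l^1(K_l-\kappa)=0$. As $K_{12}\neq\kappa$, we conclude that $a_l^1=0$ for
all $l\geq3$. Similarly $a_l^2=0$.

\smallskip
\emph{Step 2: the splitting tensor.} Write $S_l=S_{e_l}$, so that
$\tr S_l=-(a_1^l+a_2^l)$. If $K_l=\kappa$, then $B(1,2;l)$ gives $\tr S_l=0$.
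Suppose that $K_l\neq\kappa$. Then $\eta_l\neq\nu$, and \eqref{eq:pm} gives
$a_1^l=a_2^l=-a_3^l$. These functions vanish by Lemma~\ref{lem:line}(3).
Moreover, $\eta_l$ is not on the line through $\eta_1$ and $\eta_2$, so
$\Gamma_{12}^l=\Gamma_{21}^l=0$. Hence $S_l=0$ whenever $K_l\neq\kappa$.

In particular every $S_W$ is traceless, and the trace of \eqref{eq:ric} gives
\begin{equation}\label{eq:trace}
\tr(S_lS_{l'})=-2K_l\,\delta_{ll'}\qquad(l,l'\geq3).
\end{equation}
Therefore each $K_l$ equals $\kappa$ or $0$. Note also that $S_3\neq0$, since
$\Gamma_{12}^3\neq0$.

\smallskip
\emph{Step 3: the case $\kappa\neq0$.} Let $J$ consist of $1,2$ and those
$l\geq3$ with $K_l=\kappa$. The trace form on the traceless endomorphisms of
$F$ has signature $(+,+,-)$. By \eqref{eq:trace}, either $|J|=3$, or $|J|=4$
and $\kappa<0$. Also by \eqref{eq:trace}, $E_J^\perp$ is the kernel of
$W\mapsto S_W$.

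Let $l\notin J$. Applying \eqref{eq:ric} with $W=e_l$ shows that
$\nabla_Ue_l\in E_J^\perp$ for $U\in F^\perp$. For $m\in\{1,2\}$, the vector
$\nabla_{e_m}e_l$ has no component in $F$, because $S_l=0$. It has no component
along $e_{l'}$ for $l'\in J\setminus\{1,2\}$, by \eqref{eq:nottw} and because
$\eta_l\neq\eta_{l'}$. Thus $E_J$ is parallel, and $J$ is a component.

Let $L$ be a leaf of $E_J$, and number the indices so that
$J\subset\{1,2,3,4\}$. On $L$, the tensor $A_w$ has rank two. All the $K_{ij}$
with $i,j\in J$ equal $\kappa$, except for $K_{12}=\kappa+t_1t_2$. So $A_w$
satisfies the Gauss equation of a hypersurface of $\Q_\kappa$. It also
satisfies the Codazzi equation. Indeed,
\[
(\nabla_XA_w)Y-(\nabla_YA_w)X=A_{\np_Xw}Y-A_{\np_Yw}X ,
\]
and $w$ is parallel in the directions $e_1,e_2,e_3$. If $4\in J$, then $\np_4w$
is a multiple of $\nu-\eta_4$, which is perpendicular to $\eta_1,\eta_2,\eta_3$
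since $K_4=\kappa$. So the right-hand side vanishes on $L$, and $L$ is locally
isometric to a hypersurface as in (D).

If $|J|=3$, then $\nu$ and $w$ are parallel on $L$ and span its first normal
space, and $A_\nu=|\nu|^2\mathrm{Id}$ on $L$. Hence $L$ is a hypersurface, with
unit normal $w$, of a totally umbilical $\Q^4_\kappa\subset\Q^N_c$.

\smallskip
\emph{Step 4: the case $\kappa=0$ does not occur.} Here all the $K_l$ vanish.
By \eqref{eq:trace}, the $S_W$ span an isotropic subspace for the trace form.
So they are multiples of $S_3$, which is nilpotent. Choose an orthonormal frame
$f_1,f_2$ of $F$ with
\[
S_Wf_2=0,\qquad S_Wf_1=\la Z,W\ra f_2,
\]
where $Z\in F^\perp$ and $\la Z,e_3\ra\neq0$. Together with Step 1, this shows
that there is a $1$-form $\omega$ such that, for all $X\in TM$,
\[
\nabla_Xf_1=\omega(X)f_2,\qquad \nabla_Xf_2=-\omega(X)f_1-\la X,f_1\ra Z .
\]
The $F^\perp$-component of $R(X,Y)f_1$ is
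$(\omega(X)\la Y,f_1\ra-\omega(Y)\la X,f_1\ra)Z$. It vanishes because all the
$K_l$ do. Hence $\omega=\mu\la f_1,\cdot\,\ra$ for some function $\mu$.

By Lemma~\ref{lem:line}(1), $A_w$ satisfies the Codazzi equation in the
directions $e_1,e_2,e_3$, and it vanishes on $F^\perp$. So
$(\nabla_{e_3}A_w)X=(\nabla_XA_w)e_3=-A_wS_3X$ for $X\in F$. Thus $A_wS_3$ is
symmetric, which means that $\la A_wf_2,f_2\ra=0$. Hence $A_wf_2=\beta f_1$,
where $\beta^2=-t_1t_2$ is a non-zero constant. The Codazzi equation now gives
\[
2\mu\beta=\la(\nabla_{f_1}A_w)f_2,f_2\ra=\la(\nabla_{f_2}A_w)f_1,f_2\ra=0 .
\]
So $f_1$ is parallel and $K_{12}=0$. This contradicts $K_{12}=t_1t_2\neq0$.
\end{proof}

\begin{proposition}\label{prop:B}
Assume that there are twisted triples and that all of them are rigid. Then
there is a component $J$ such that $E_J$ is parallel and its leaves are of type
{\rm(B)}.
\end{proposition}

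\begin{proof}
Let $P$ be the set of those $i\in I$ such that $\eta_i=\eta_j$ for some $j$ in
a twisted triple. The fields $\eta_i$, $i\in P$, are parallel. Choose a linear
combination $\xi$ of them, with constant coefficients, such that
$\la\xi,\cdot\,\ra$ separates the distinct ones. Then $A_\xi$ is a Codazzi
tensor. Its eigenvalues $\lambda_i=\la\xi,\eta_i\ra$ are constant, by
parallelism if $i\in P$ and by \eqref{eq:gauss} if $i\notin P$. For distinct
$i,j,k$, the function $\la C_{ijk},\xi\ra$ is non-zero exactly when $\{i,j,k\}$
is twisted. Corollary~\ref{cor:cartan} therefore gives:
\begin{enumerate}[(a)]
\item If $l\notin P$ and $\lambda_l\neq\lambda_j$, then $K_{lj}=0$.
\item For each $i\in P$ there is $j\in P$ with $\eta_j\neq\eta_i$ and
$K_{ij}>0$.
\end{enumerate}

We first show that $E_P$ is parallel. Let $i,j\in P$ and $l,l'\notin P$ be
distinct indices. By Lemma~\ref{lem:twist}, $\Gamma_{ij}^l=\Gamma_{ll'}^i=0$.
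By \eqref{eq:cod}, $a_i^l=0$. It remains to show that $a_l^i=0$. For every
$j\in P$, including $j=i$, we have
\[
0=e_i\la\eta_l,\eta_j\ra=a_l^i\la\eta_l-\eta_i,\eta_j\ra .
\]
If $a_l^i\neq0$, then $\lambda_l=\lambda_i$, and $K_{lj}=K_{ij}$ for all
$j\in P\setminus\{i\}$. This is incompatible with (a) and (b).

By (b), $P$ is a union of components, and indices of $P$ with the same
curvature normal lie in the same component. We claim that each twisted triple,
say $\{1,2,3\}$, lies in a single component. This is clear unless two of
$K_{12},K_{13},K_{23}$ vanish, say $K_{13}=K_{23}=0$. In that case
\eqref{eq:Kt} gives $t_3=\kappa=0$ and $K_{12}\neq0$. By (b), $K_{3j}>0$ for
some $j\geq4$. Since $K_{3j}$ is an affine combination of $K_{1j}$ and
$K_{2j}$, one of these is non-zero. This proves the claim.

Now let $J\subset P$ be a component, $i\in J$ and $j\in P\setminus J$. Then
$\eta_i\neq\eta_j$. Moreover, $C_{kij}=0$ for every $k$. This follows from the
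claim if $k\neq i,j$, and from the parallelism of $\eta_i,\eta_j$ otherwise.
Hence $\Gamma_{ki}^j=0$, and $E_J$ is parallel. Its leaves have parallel
curvature normals, so they are isoparametric.
\end{proof}

\section{The structure of submanifolds without twisted triples}\label{sec:hol}

In this section we assume that there are no twisted triples. The following
lemma is standard (compare \cite{DOV1}).

\begin{lemma}\label{lem:coord}
There are local orthogonal coordinates whose normalized coordinate frame is
principal.
\end{lemma}

\begin{proof}
For each curvature normal $\eta$, let $E_\eta$ be the span of the $e_i$ with
$\eta_i=\eta$. By Lemma~\ref{lem:twist}, every $E_\eta^\perp$ is integrable. So
$M$ is locally a product of manifolds $M_\eta$ tangent to the $E_\eta$. By
Lemma~\ref{lem:twist} and \eqref{eq:cod}, each $E_\eta$ is umbilical in $M$.
Hence the metric has the form $\sum_\eta\varphi_\eta^2\,g_\eta$, where
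$\varphi_\eta$ is a function on $M$ and $g_\eta$ is the metric of one leaf of
$E_\eta$. Such a leaf is a curve or a totally umbilical submanifold of
$\Q^N_c$, so $g_\eta$ admits orthogonal coordinates.
\end{proof}

We now use such coordinates. The metric is $\sum v_i^2\,dx_i^2$, and
$e_i=v_i^{-1}\partial_i$. Then $\Gamma_{ij}^k=0$ for distinct $i,j,k$, and
$a_i^k=-e_k(\log v_i)$. Since the curvature operator is diagonal, the classical
Lam\'e equations take the form
\begin{align}
e_l(a_i^k)&=a_i^l(a_i^k-a_l^k)\qquad(i,k,l\text{ distinct}),\label{eq:D}\\
K_{ik}&=e_k(a_i^k)+e_i(a_k^i)-(a_i^k)^2-(a_k^i)^2-\sum_{l\neq i,k}a_i^la_k^l .
\label{eq:G}
\end{align}
The rest of this section is intrinsic: it uses only \eqref{eq:B}, \eqref{eq:D}
and \eqref{eq:G}.

\begin{definition}
For distinct $i,j,k$, we call $(i,j;k)$ \emph{active} if
$a_i^k(K_{ij}-K_{jk})\neq0$.
\end{definition}

By $B(i,j;k)$, this condition is symmetric in $i$ and $j$. When it holds,
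$K_{ij}$ differs from both $K_{ik}$ and $K_{jk}$, and $a_i^k/a_j^k$ is a
non-zero constant. The key fact is the following lemma, which is proved in
Section~\ref{sec:aux}.

\begin{lemma}\label{lem:key}
If $(i,j;k)$ is active, then $a_k^i=0$.
\end{lemma}

\begin{proposition}\label{prop:AC}
If $M$ is not flat, then there is a component $J$ such that $E_J$ is parallel
and its leaves are of type {\rm(A)} or {\rm(C)}.
\end{proposition}

\begin{proof}
Write $i\sim k$ if $K_{ij}=K_{kj}$ for all $j\neq i,k$. This is an equivalence
relation, and $K$ takes a single value on the pairs inside each class. If
nothing is active, then $a_i^k\neq0$ implies $i\sim k$. Each class then spans a
parallel distribution whose leaves have constant curvature, and we obtain type
(A).

Otherwise, fix $k$ such that some $(i,j;k)$ is active. Call $i,j\neq k$
\emph{linked} if $(i,j;k)$ is active. Let $Y$ be a maximal set of indices,
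with $|Y|\geq2$, any two of which are joined by a chain of links. Put
$J=Y\cup\{k\}$. There are non-zero constants $\rho_i$ and a nowhere vanishing
function $p$ such that
\begin{equation}\label{eq:rho}
a_i^k=\rho_ip,\qquad a_k^i=0\qquad(i\in Y).
\end{equation}
The second equality is Lemma~\ref{lem:key}. Since $a_i^k\neq0$, we also have
\begin{equation}\label{eq:unlinked}
K_{il}=K_{kl}\quad\text{if $i\in Y$, $l\neq i,k$, and $l$ is not linked to $i$.}
\end{equation}

\smallskip
\emph{Step 1: the indices outside $J$.} Let $l\notin J$. By
\eqref{eq:unlinked}, $K_l:=K_{lm}$ does not depend on $m\in J$. For distinct
$m,m'\in J$, the identities $B(l,m';m)$ and $B(m,m';l)$ become
\begin{equation}\label{eq:out}
a_l^m(K_l-K_{mm'})=0,\qquad(a_m^l+a_{m'}^l)(K_{mm'}-K_l)=0 .
\end{equation}
Each $i\in Y$ is linked to some $j$, and then $K_{ij}\neq K_{ik}$. Hence
\begin{equation}\label{eq:ali}
a_l^i=0\qquad(i\in Y,\ l\notin J).
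\end{equation}
Moreover, \eqref{eq:D} gives
\begin{equation}\label{eq:elp}
e_l(p)=a_i^l\,(p-a_l^k/\rho_i)\qquad(i\in Y,\ l\notin J).
\end{equation}

Fix a linked pair in $Y$, which we denote by $1,2$. The indices $l\notin J$ are
of two kinds.
\begin{enumerate}[(i)]
\item $K_{1k}=K_{2k}=K_l$. Then $B(1,2;k)$ gives $\rho_2=-\rho_1$. Since
$K_{12}\neq K_l$, \eqref{eq:out} gives $a_2^l=-a_1^l$. Comparing \eqref{eq:elp}
for $i=1$ and $i=2$, we get $a_1^l=a_2^l=0$.
\item $K_{1k}$ or $K_{2k}$ differs from $K_l$. Then \eqref{eq:out} and
\eqref{eq:elp} give
\[
a_l^k=0,\qquad a_1^l=a_2^l=-a_k^l=b_l,\qquad\text{where }b_l=e_l(p)/p .
\]
\end{enumerate}

Let $l$ be of kind (ii) with $b_l\neq0$. We have $a_l^m=0$ for all $m\in J$.
Adding the equations \eqref{eq:G} for the pairs $(1,l)$ and $(k,l)$ gives
\[
2K_l=-2b_l^2-\sum_{m\notin J,\ m\neq l}(a_1^m+a_k^m)\,a_l^m .
\]
Every term of this sum vanishes. If $m$ is of kind (ii), then $a_1^m+a_k^m=0$.
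If $m$ is of kind (i), then \eqref{eq:D} gives $0=e_l(a_1^m)=-b_la_l^m$. Hence
$b_l^2=-K_l$. We conclude that, for every $l\notin J$, the products
$a_1^la_k^l$ and $a_2^la_k^l$ are equal and constant.

\smallskip
\emph{Step 2: $p$ is constant.} By Step 1, \eqref{eq:rho} and \eqref{eq:G},
there is a constant $\sigma$ such that
\begin{equation}\label{eq:ricp}
\rho_i\,e_k(p)=K_{ik}+\sigma+\rho_i^2p^2\qquad(i=1,2).
\end{equation}
If $\rho_1=\rho_2$, then $K_{1k}=K_{2k}$, and $B(1,2;k)$ gives
$\rho_1=-\rho_2$, which is absurd. So \emph{linked indices have different
values of $\rho$}. Eliminating $e_k(p)$ from \eqref{eq:ricp} now shows that $p$
is constant. We normalize so that $p=1$.

\smallskip
\emph{Step 3: $E_J$ is parallel.} All the $b_l$ vanish, and the linked pair was
arbitrary. So $a_i^l=0$ for all $i\in Y$ and $l\notin J$. Using \eqref{eq:rho}
and \eqref{eq:ali}, the equations \eqref{eq:G} for the pairs $(i,k)$ and
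$(i,l)$ reduce to
\[
K_{ik}=-\rho_i^2,\qquad K_l=-\rho_i\,a_l^k\qquad(i\in Y,\ l\notin J).
\]
Since the $\rho_i$ are not all equal, $a_l^k=0$ and $K_l=0$. Then
$K_{ik}\neq K_l$, and \eqref{eq:out} gives $a_k^l=0$. Thus $E_J$ is parallel,
and $J$ is a component.

\smallskip
\emph{Step 4: the metric of the leaves.} For distinct $i,j\in Y$, equation
\eqref{eq:D} gives $0=e_j(a_i^k)=a_i^j(\rho_i-\rho_j)$. The function $v_k$
depends only on $x_k$, so we may put $dt=v_k\,dx_k$. Then
$v_i=e^{-\rho_it}u_i$, where $u_i$ depends only on those $x_j$, $j\in Y$, with
$\rho_j=\rho_i$. The metric of a leaf is therefore a multiply warped product
$dt^2+\sum_\varrho e^{-2\varrho t}h_\varrho$, where $\varrho$ runs over the
distinct values of the $\rho_i$.

If $i\neq j$ and $\rho_i=\rho_j=\varrho$, then $i$ and $j$ are not linked, so
$K_{ij}=K_{kj}=-\varrho^2$ by \eqref{eq:unlinked}. By the curvature formula for
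warped products, each $h_\varrho$ is flat. So the metric is locally of the form
\eqref{eq:solv}.
\end{proof}

\subsection{Auxiliary computations}\label{sec:aux}

We prove Lemma~\ref{lem:key}. Relabel the indices so that $(1,3;2)$ is active,
and suppose that $a_2^1\neq0$. Then $(2,3;1)$ is also active, so the numbers
\[
k_1=K_{23},\qquad k_2=K_{13},\qquad k_3=K_{12}
\]
are distinct. Put $\delta_1=k_3-k_2$, $\delta_2=k_1-k_3$ and
$\delta_3=k_2-k_1$. These are non-zero, and $\sum\delta_i=\sum\delta_ik_i=0$.
By \eqref{eq:B}, there are functions $p_1,p_2,p_3$ with
\[
a_i^j=\delta_ip_j\qquad(i\neq j\text{ in }\{1,2,3\}),
\]
and $p_1p_2\neq0$. Equation \eqref{eq:D} becomes
\begin{equation}\label{eq:pp}
e_i(p_j)=(\delta_m-\delta_i)\,p_ip_j\qquad(\{i,j,m\}=\{1,2,3\}).
\end{equation}

\smallskip
\emph{Step 1: $p_3=0$.} We have
$[e_1,e_2]=-\delta_1p_2\,e_1+\delta_2p_1\,e_2$. Apply both sides to $p_3$ and
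use \eqref{eq:pp}. The result is
\[
3\delta_3(\delta_1-\delta_2)\,p_1p_2p_3
=-\delta_3(\delta_1-\delta_2)\,p_1p_2p_3 .
\]
The same holds after permuting the indices. The $\delta_i$ are not all equal,
so $p_1p_2p_3=0$. Hence $p_3=0$, that is, $a_1^3=a_2^3=0$.

\smallskip
\emph{Step 2: $a_1^l=a_2^l=0$ for all $l\geq4$.} If $K_{1l}\neq K_{2l}$, then
$(1,l;2)$ is active, and Step 1 applies with $l$ in place of $3$. So assume
that $K_{1l}=K_{2l}=:K_l$. Then $B(l,2;1)$ and $B(l,1;2)$ give
\begin{equation}\label{eq:l12}
a_l^1(K_l-k_3)=a_l^2(K_l-k_3)=0 .
\end{equation}

We claim that $q:=K_{3l}-K_l$ vanishes. Otherwise $(3,l;1)$ and $(3,l;2)$ are
active. Then $K_l=k_3$ by \eqref{eq:l12}, and $B(3,l;1)$ and $B(3,l;2)$ give
\[
a_l^1=-\frac{\delta_3q}{q+\delta_1}\,p_1,\qquad
a_l^2=-\frac{\delta_3q}{q-\delta_2}\,p_2 ,
\]
with non-zero denominators. Using \eqref{eq:D}, we obtain
\[
e_2(\log|p_1|)=e_2(\log|a_l^1|)=a_l^2\Bigl(1-\frac{a_2^1}{a_l^1}\Bigr)
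=-\frac{\delta_3q+\delta_2(q+\delta_1)}{q-\delta_2}\,p_2=\delta_1p_2 .
\]
By \eqref{eq:pp}, this equals $(\delta_3-\delta_2)p_2$. So
$\delta_3=\delta_1+\delta_2=-\delta_3$, a contradiction.

Thus $K_{3l}=K_l$. Now $B(l,3;1)$ and $B(l,3;2)$ give
$a_l^1(K_l-k_2)=a_l^2(K_l-k_1)=0$. Together with \eqref{eq:l12}, this yields
$a_l^1=a_l^2=0$. By \eqref{eq:D},
\[
e_l(\log|p_1|)=a_2^l=a_3^l,\qquad e_l(\log|p_2|)=a_1^l=a_3^l .
\]
Let $b$ be this common value. Then $B(1,2;l)$ and $B(1,3;l)$ give
$b(k_3-K_l)=b(k_2-K_l)=0$. Hence $b=0$.

\smallskip
\emph{Step 3: the contradiction.} By Steps 1 and 2, the equations \eqref{eq:G}
for the pairs in $\{1,2,3\}$ are
\begin{align*}
k_2&=\delta_3\,e_1(p_1)-\delta_3^2p_1^2-\delta_1\delta_3p_2^2,\\
k_1&=\delta_3\,e_2(p_2)-\delta_3^2p_2^2-\delta_2\delta_3p_1^2,\\
k_3&=\delta_2\,e_1(p_1)+\delta_1\,e_2(p_2)-\delta_2^2p_1^2-\delta_1^2p_2^2 .
\end{align*}
The derivatives cancel in the combination
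$\delta_3k_3-\delta_2k_2-\delta_1k_1=2\delta_3k_3$, and we are left with
\begin{equation}\label{eq:ellipse}
\delta_2^2p_1^2+\delta_1^2p_2^2=-k_3 .
\end{equation}
Differentiate this along $e_1$, using \eqref{eq:pp} and the formula for $k_2$,
and then substitute \eqref{eq:ellipse}. This gives
\begin{equation}\label{eq:last}
\delta_1\delta_3(\delta_1^2-\delta_2^2)\,p_2^2=\delta_2^2k_2-\delta_3^2k_3 .
\end{equation}

Suppose that $\delta_1\neq\delta_2$. Since $\delta_1+\delta_2\neq0$, equations
\eqref{eq:last} and \eqref{eq:ellipse} show that $p_2$ and $p_1$ are constant.
Then \eqref{eq:pp} gives $\delta_1=\delta_3=\delta_2$, a contradiction.

So $\delta_1=\delta_2=-\delta_3/2$, and \eqref{eq:last} gives $k_2=4k_3$.
Interchanging the indices $1$ and $2$ gives $k_1=4k_3$. This contradicts
$k_1\neq k_2$.\qed

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

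We may assume that $M$ is not flat. Every non-empty open subset of $M$ contains
a smaller one, $U$, to which one of Propositions~\ref{prop:D}, \ref{prop:B} and
\ref{prop:AC} applies. So some $V_s$ with $s\geq1$ is parallel on $U$. By
Remark~\ref{rem:leaves} and induction on the dimension, applied to the leaves
of $V_s^\perp$, all of $V_0,\dots,V_r$ are parallel on $U$. Thus they are
parallel on a dense subset of $M$, and hence everywhere. Together with
\eqref{eq:adapted}, this gives the local product decomposition.

Now apply the same three propositions to a factor $M_s$ with $s\geq1$. Its set
of indices is a single component. So every non-empty open subset of $M_s$
contains one that is of one of the types (A)--(D).\qed

\subsection{Proof of Theorem~\ref{thm:main2}}

Moore's lemma \cite{Mo1} states that an isometric immersion of a Riemannian
product into $\R^N$ is an extrinsic product if $\alpha$ vanishes on pairs of
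vectors tangent to different factors. So local irreducibility gives $TM=V_1$.
By Theorem~\ref{thm:main1}, a dense subset of $M$ is covered by open sets of
types (B), (C) and (D). In type (D) we have $n=3$ and $\kappa>0$, because
$c=0$.

The curvature operator of $S(\rho)$ has the eigenvalues $-\rho_i^2$ and
$-\rho_i\rho_j$, $i<j$. So its scalar curvature is
$-\sum\rho_i^2-(\sum\rho_i)^2<0$. On the other hand, a Euclidean isoparametric
submanifold has non-negative scalar curvature. Indeed, $K_{ij}=|\eta_i|^2\geq0$
when $\eta_i=\eta_j$, and the remaining $K_{ij}$ add up to zero by
Corollary~\ref{cor:cartan}(3), applied to a generic parallel normal field.
Hence types (B) and (C) cannot both occur. There are three cases.

\smallskip
\emph{Case 1: type {\rm(D)} occurs.} Then $n=3$, and the curvature operator has
a double eigenvalue $\kappa>0$ and a simple one. This excludes type (C). On an
open set given by Proposition~\ref{prop:B}, the triple $\{1,2,3\}$ is twisted
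and rigid, and \eqref{eq:Kt} shows that one of the $t_m$ vanishes. So such a
set is of type (D) as well.

The direction $e_3$, whose sectional curvatures all equal $\kappa$, is
determined by $R$. So $\nu=\alpha(e_3,e_3)$ is a smooth normal field on $M$. On
a dense subset, and hence everywhere, $\nu$ is parallel and
$A_\nu=\kappa\,\mathrm{Id}$. Thus $M$ lies in a sphere of curvature $\kappa$.
Its second fundamental form in this sphere has image of dimension at most one,
by continuity, and is nowhere zero, by the Gauss equation. This image is a
smooth line bundle, which is parallel on a dense subset and hence everywhere.
So the codimension reduces, and (3) holds. By \cite[Theorem~1]{BFZ}, the only
complete hypersurface of the $4$-sphere with type number two and constant
scalar curvature is one of Cartan's isoparametric hypersurfaces.

\smallskip
\emph{Case 2: only type {\rm(B)} occurs.} Let $\xi$ be a local parallel normal
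field. The differentials of the functions $\tr A_\xi^j$ vanish on a dense
subset, and hence everywhere. So $M$ is isoparametric.

\smallskip
\emph{Case 3: only type {\rm(C)} occurs.} In the same way, all scalar
polynomial invariants of $R$ and its covariant derivatives are constant. A
Riemannian manifold with this property is locally homogeneous \cite{PTV}, so
(2) holds.

Suppose that $M$ is complete. Passing to the universal cover, we may assume
that $M=S(\rho)$. Let $e_0=\partial_t$ and $e_i=e^{\rho_it}\partial_i$. In this
frame $R$ has constant components, so
\[
\nabla_{e_0}R=0,\qquad\nabla_{e_j}R=\pm\rho_j\,(e_j\wedge e_0)\cdot R .
\]
A skew-symmetric matrix $(B_{jk})$ annihilates $R$ only if
$B_{jk}(K_{ij}-K_{ik})=0$ for all distinct $i,j,k$. Here
$K_{ij}-K_{i0}=\rho_i(\rho_i-\rho_j)$, and the $\rho_i$ are not all equal, so
this forces $B_{j0}=0$. Therefore $\partial_t$ spans the kernel of
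$X\mapsto\nabla_XR$.

The same description applies to the principal direction $e_k$ in the proof of
Proposition~\ref{prop:AC}. Hence $\alpha(e_0,e_0^\perp)=0$ on a dense subset,
and so everywhere. The Codazzi and Gauss equations now give
\[
\np_{e_0}\alpha(e_1,e_1)=\rho_1\bigl(\alpha(e_1,e_1)-\alpha(e_0,e_0)\bigr),
\qquad\la\alpha(e_1,e_1),\alpha(e_0,e_0)\ra=-\rho_1^2 .
\]
So $u=|\alpha(e_1,e_1)|^2+\rho_1^2$ satisfies $\partial_tu=2\rho_1u$ for all
$t\in\R$. This is impossible, since $u\geq\rho_1^2>0$.

\smallskip

Thus a complete $M$ is isoparametric. Finally, the image of a complete, full
and irreducible isoparametric submanifold of codimension at least $3$ is a
principal orbit of an $s$-representation \cite{Th} (see also \cite{BCO}).\qed

\subsection{Proofs of Theorem~\ref{thm:main3} and Corollary~\ref{cor:main4}}

Since $M$ is simply connected, the parallel distributions $V_s$ are globally
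defined. By the de Rham theorem, \eqref{eq:adapted} and Moore's lemma, $f$ is
an extrinsic product of immersions $f_s$ of complete, simply connected
manifolds $M_s$. Each $f_s$ has flat normal bundle, and $M_s$ is locally
irreducible for $s\geq1$. By Theorem~\ref{thm:main2}, either $M_s$ is a space
form or $f_s$ is isoparametric.

To exclude hyperbolic factors we use a known argument (see \cite{Mo2,DOV2}).
Suppose that $(M_s,g)$ has constant curvature $\kappa<0$ and that $f_s$ has
bounded mean curvature. By the Gauss equation, its second fundamental form is
bounded. There are no twisted triples, because the three numbers in
\eqref{eq:Kt} cannot all be equal. In the coordinates of
Lemma~\ref{lem:coord}, equation \eqref{eq:cod} shows that
$v_i^2(|\eta_i|^2-\kappa)$ depends only on $x_i$. So the metric
$\mathrm{III}-\kappa g$ is flat, where $\mathrm{III}$ is the third fundamental
form. This metric lies between two positive multiples of $g$. That contradicts
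the exponential volume growth of hyperbolic space, and proves
Theorem~\ref{thm:main3}.

For the corollary, apply the theorem to the universal cover. If $M$ is compact,
each factor is isoparametric or is isometric to a Euclidean space or a round
sphere. This gives (1). By Thorbergsson's theorem, an irreducible isoparametric
factor is homogeneous or is a hypersurface of a sphere. This gives (2).\qed

\section{Examples}\label{sec:examples}

Round spheres are of type (A), and so are the non-isoparametric submanifolds in
\cite[Corollary~1.4]{CLO}. Principal orbits of irreducible $s$-representations
are of type (B). The hypersurfaces of type (D) are described in \cite{Ts,BFZ}.
Extrinsic products of Euclidean examples are again examples. It remains to
realize type (C).

\begin{proposition}\label{prop:ex}
Every bounded open subset of $S(\rho)$, where $\rho=(\rho_1,\dots,\rho_m)$,
admits an isometric immersion into $\R^{2m+1}$ with flat normal bundle.
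\end{proposition}

\begin{proof}
Put $r_i(t)=\varepsilon e^{-\rho_it}$. Choose $\varepsilon>0$ so small that
$\sum r_i'(t)^2<1$ on the relevant bounded interval, and let $h$ be a primitive
of $(1-\sum(r_i')^2)^{1/2}$. The map
\[
f(t,x)=\bigl(r_1(t)e^{\mathrm{i}x_1/\varepsilon},\dots,
r_m(t)e^{\mathrm{i}x_m/\varepsilon},h(t)\bigr)\in\mathbb C^m\times\R
\]
induces the metric \eqref{eq:solv}. Moreover, $f_{x_ix_j}=0$ for $i\neq j$, and
$f_{tx_i}=-\rho_if_{x_i}$ is tangent. So $\alpha$ is diagonal in these
orthogonal coordinates, and the normal bundle is flat.
\end{proof}

In these examples $|\eta_i|^2=r_i^{-2}-\rho_i^2$ is not constant, so they lie
outside the scope of \cite{DO,CLO}.

\begin{remark}
The main hypotheses of Theorem~\ref{thm:main3} cannot be removed.
\begin{enumerate}
\item By Nash's theorem, every curvature homogeneous manifold is a Euclidean
submanifold. So some assumption on the normal bundle is needed.
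\item The conclusion fails in hyperbolic space, which contains complete
non-isoparametric hypersurfaces of type (D) \cite{Ts,BFZ}.
\item Curvature homogeneity cannot be weakened to the constancy of the Ricci
eigenvalues. The Riemannian Schwarzschild metric on $\R^2\times S^2$ is
complete and Ricci-flat. The Riemannian version of Fronsdal's embedding
\cite{Fr} is
\[
\bigl(2\sqrt{1-1/r}\;e^{\mathrm{i}\theta},\ r\,y,\ h(r)\bigr)\in
\mathbb C\times\R^3\times\R,
\]
where $r\geq1$, $y\in S^2$ and $(h')^2=r^{-1}+r^{-2}+r^{-3}$. It has flat
normal bundle, by the same computation as above.
\end{enumerate}
\end{remark}

\appendix
\section{Codazzi tensors with constant eigenvalues}\label{app}

The formula below, and the choice of a nearest eigenvalue in its corollary, go
back to Cartan's work on isoparametric hypersurfaces. We include the short
proofs because we apply them to submanifolds that are not known to be
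isoparametric.

Let $A$ be a Codazzi tensor on a Riemannian manifold, and let $e_1,\dots,e_n$
be a local orthonormal frame with $Ae_i=\lambda_ie_i$, where the $\lambda_i$
are constant. Let $\tau(X,Y,Z)=\la(\nabla_XA)Y,Z\ra$, and let $K_{ij}$ be the
sectional curvature of the plane spanned by $e_i$ and $e_j$. The components
$\tau_{ijk}=(\lambda_j-\lambda_k)\Gamma_{ij}^k$ are symmetric in $i,j,k$. So
they vanish unless $\lambda_i,\lambda_j,\lambda_k$ are distinct.

\begin{lemma}\label{lem:cartan}
If $\lambda_i\neq\lambda_j$, then
\[
K_{ij}=2\sum_{\lambda_k\neq\lambda_i,\lambda_j}
\frac{\tau_{ijk}^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)} .
\]
\end{lemma}

\begin{proof}
The components of $\tau$ with a repeated index vanish identically. Summing over
the same $k$ as in the statement, we get
\[
(\nabla_{e_i}\tau)(e_j,e_i,e_j)=-2\sum_k\frac{\tau_{ijk}^2}{\lambda_j-\lambda_k},
\qquad
(\nabla_{e_j}\tau)(e_i,e_i,e_j)=-2\sum_k\frac{\tau_{ijk}^2}{\lambda_i-\lambda_k}.
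\]
By the Ricci identity, the first expression minus the second equals
$\la[R(e_i,e_j),A]e_i,e_j\ra=-(\lambda_i-\lambda_j)K_{ij}$.
\end{proof}

\begin{corollary}\label{cor:cartan}
In the above notation:
\begin{enumerate}
\item If $\tau_{ijk}=0$ for all $j,k$, then $K_{ij}=0$ whenever
$\lambda_j\neq\lambda_i$.
\item If $\tau_{ijk}\neq0$ for some $j,k$, then such a pair can be chosen with
$K_{ij}>0$.
\item The sum of the $K_{ij}$ over all pairs with $\lambda_i\neq\lambda_j$ is
zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), consider the indices $j$ with
$\tau_{ijk}\neq0$ for some $k$, and choose one that minimizes
$|\lambda_j-\lambda_i|$. If $\tau_{ijk}\neq0$, then $\lambda_k$ does not lie
between $\lambda_i$ and $\lambda_j$. So every non-zero term in
Lemma~\ref{lem:cartan} is positive. Part (3) holds because the cyclic sum of
$1/((\lambda_i-\lambda_k)(\lambda_j-\lambda_k))$ over $i,j,k$ is zero.
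\end{proof}

\begin{thebibliography}{DOV2}

\bibitem[BCO]{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and
holonomy}, 2nd ed., CRC Press, 2016.

\bibitem[BFZ]{BFZ} R. Bryant, L. Florit and W. Ziller, \emph{Curvature
homogeneous hypersurfaces in space forms}, arXiv:2404.02302.

\bibitem[CLO]{CLO} S. Casta\~neda-Montoya, G. Lobos and C. Olmos,
\emph{Submanifolds of higher rank with curvature normals of constant length},
arXiv:2609.35007.

\bibitem[DG]{DG} M. Dajczer and D. Gromoll, \emph{Gauss parametrizations and
rigidity aspects of submanifolds}, J. Differential Geom. \textbf{22} (1985),
1--12.

\bibitem[DOV1]{DOV1} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Einstein
submanifolds with flat normal bundle in space forms are holonomic}, Proc. Amer.
Math. Soc. \textbf{146} (2018), 4035--4038.

\bibitem[DOV2]{DOV2} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Isometric
immersions with flat normal bundle between space forms}, Arch. Math.
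\textbf{116} (2021), 577--583.

\bibitem[DO]{DO} A. J. Di Scala and C. Olmos, \emph{Submanifolds with curvature
normals of constant length and the Gauss map}, J. Reine Angew. Math.
\textbf{574} (2004), 79--102.

\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner,
\emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z.
\textbf{177} (1981), 479--502.

\bibitem[Fr]{Fr} C. Fronsdal, \emph{Completion and embedding of the
Schwarzschild solution}, Phys. Rev. \textbf{116} (1959), 778--781.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Compact homogeneous hypersurfaces}, Trans.
Amer. Math. Soc. \textbf{88} (1958), 137--143.

\bibitem[Mo1]{Mo1} J. D. Moore, \emph{Isometric immersions of Riemannian
products}, J. Differential Geom. \textbf{5} (1971), 159--168.

\bibitem[Mo2]{Mo2} J. D. Moore, \emph{Isometric immersions of space forms in
space forms}, Pacific J. Math. \textbf{40} (1972), 157--166.

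\bibitem[O]{O} C. Olmos, \emph{Homogeneous submanifolds of higher rank and
parallel mean curvature}, J. Differential Geom. \textbf{39} (1994), 605--627.

\bibitem[PTV]{PTV} F. Pr\"ufer, F. Tricerri and L. Vanhecke, \emph{Curvature
invariants, differential operators and local homogeneity}, Trans. Amer. Math.
Soc. \textbf{348} (1996), 4643--4652.

\bibitem[Si]{Si} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm.
Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem[Th]{Th} G. Thorbergsson, \emph{Isoparametric foliations and their
buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\bibitem[Ts]{Ts} K. Tsukada, \emph{Curvature homogeneous hypersurfaces immersed
in a real space form}, T\^ohoku Math. J. \textbf{40} (1988), 221--244.

\end{thebibliography}

\end{document}
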